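\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\title{The stable manifold filtration and\\ semi-flow Morse homology}
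\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Weber's theorem that the Morse homology of the heat
flow on the free loop space of a closed Riemannian manifold is naturally
isomorphic to singular homology. Loops are filtered by the Morse index of the
critical point to which they flow. This filtration is open and involves no
choices. Its relative homology is computed by excision and the local stable
manifold theorem, and its boundary operator is a sum of local degrees.
No Conley pairs, invariant foliations, or $\lambda$-lemmas are needed.
\end{abstract}

\tableofcontents

\section{Main results}

Let $M$ be a closed Riemannian manifold and let $\Lambda M=W^{1,2}(S^1,M)$,
where $S^1=\R/\Z$, be its free loop space. The {\bf action}
\[
  \Ss_\Vv(\gamma)=\frac12\int_0^1|\dot\gamma(t)|^2\,dt-\Vv(\gamma)
\]
depends on a perturbation $\Vv$. The basic example is
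$\Vv(\gamma)=\int_0^1V(t,\gamma(t))\,dt$ with $V\in C^\infty(S^1\times M)$,
and then we write $\Ss_V$. In general $\Vv$ may be any smooth function that
satisfies axioms (V0)--(V3) of~\cite{W13b}. The only part of the axioms that
we use directly is a uniform bound
$|\Vv|+\|\grad\Vv\|_\infty\le C$. The downward $L^2$ gradient equation of
$\Ss=\Ss_\Vv$ is the {\bf heat equation}
\[
  \p_su=\nabla_t\p_tu+\grad\Vv(u).
\]
Weber~\cite{W} proved that counting its solutions computes the singular
homology of $\Lambda M$. We reprove this. The analysis that we import is
listed as (F1)--(F5) below. These are the facts on which the definition of
Morse homology in~\cite{W} already rests.

\begin{itemize}
\item[\bf(F1)] {\bf Heat flow} \cite{Henry,W10,W14a}. The heat equation
generates a continuous semi-flow
$\varphi:[0,\infty)\times\Lambda M\to\Lambda M$ whose fixed points are the
critical points of $\Ss$. For $s>0$ it is of class $C^1$, the loops
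$\varphi_s\gamma$ are smooth, and
\begin{equation}\label{eq:energy}
  \tfrac{d}{ds}\Ss(\varphi_s\gamma)=-\|\grad\Ss(\varphi_s\gamma)\|_2^2 .
\end{equation}
\end{itemize}
A set $A$ is called {\bf invariant} if $\varphi_sA\subset A$ for all $s\ge0$.
All homology has coefficients in a fixed commutative ring $R$ with unit.

\subsection{Semi-flow Morse homology}\label{sec:setup}

Let $a$ be a regular value of $\Ss$ and put $\Lambda^aM=\{\Ss\le a\}$. Suppose
that $\Ss$ is {\bf Morse--Smale below level $a$}: the critical points in
$\Lambda^aM$ are nondegenerate, and the linearized heat operator $\Dd_u$ is
onto along every trajectory $u$ that connects two of them. These critical
points form a finite set $\Crit^a$. For $x\in\Crit^a$ write
$T_x\Lambda M=E_x\oplus E_x^+$ for the splitting into the negative and positive
spectral subspaces of the Jacobi operator. The {\bf Morse index}
$\ind x=\dim E_x$ is finite, and $\Crit^a_k$ is the set of points of index $k$.

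Let $W^s(x)$ be the set of $\gamma\in\Lambda^aM$ with $\varphi_s\gamma\to x$
as $s\to\infty$. Let $W^u(x)$ be the set of end points of trajectories
$(-\infty,0]\to\Lambda M$ that tend to $x$ as $s\to-\infty$.

\begin{itemize}
\item[\bf(F2)] {\bf Unstable manifold} \cite[Thm.~18]{W13b}. The set $W^u(x)$
is a contractible smooth submanifold of $\Lambda M$ with $T_xW^u(x)=E_x$. By
backward uniqueness for the heat equation and its
linearization~\cite{W13a,W13b}, the semi-flow restricts to a $C^1$ flow on
$W^u(x)$.

\item[\bf(F3)] {\bf Local stable manifold} \cite[Thm.~3 and Rmk.~1]{W14a};
cf.~\cite[Thm.~5.2.1]{Henry}. There are a neighborhood $\Uu$ of $x$ and a $C^1$
map $G$ from a small open ball about $0\in E_x^+$ to $E_x$, with $G(0)=0$ and
$dG(0)=0$, such that the following holds. The graph $W^s_\loc(x)$ of $G$, read
in the exponential chart at $x$, lies in $W^s(x)$ and contains every point of
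$W^s(x)$ whose forward trajectory stays in $\Uu$.

\item[\bf(F4)] {\bf Transversality.} For $x,y\in\Crit^a$ the manifolds $W^u(x)$
and $W^s_\loc(y)$ intersect transversally.\footnote{This is the form of the
Morse--Smale condition in which~\cite[\S1.1]{W} defines the boundary operator.
A vector tangent to both manifolds extends to an exponentially decaying
solution of the linearized equation, that is, to an element of $\ker\Dd_u$.
Since $\Dd_u$ is onto and has Fredholm index $\ind x-\ind y$~\cite{W13b}, the
two tangent spaces meet in dimension at most $\ind x-\ind y$. This is
transversality.}
\end{itemize}
The intersection in (F4) has dimension $\ind x-\ind y$ and contains the tail of
every trajectory from $x$ to $y$. Hence
\begin{equation}\label{eq:drop}
  \bigl(W^u(x)\setminus\{x\}\bigr)\cap W^s(y)\ne\emptyset
  \quad\Longrightarrow\quad \ind y<\ind x .
\end{equation}

\subsubsection*{Chain groups}
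The {\bf Morse chain group} $\CM^a_k$ is the $R$-module generated by the
orientations $\langle x\rangle$ of the spaces $E_x$, $x\in\Crit^a_k$, where
opposite orientations add up to zero. (An orientation of the zero space is a
sign.) An orientation of $E_x$ determines a generator of
$\Ho_k(E_x,E_x\setminus0)$, so
\begin{equation}\label{eq:CM}
  \CM^a_k=\bigoplus_{x\in\Crit^a_k}\Ho_k(E_x,E_x\setminus0).
\end{equation}
By (F2) we may also read $\langle x\rangle$ as an orientation of $W^u(x)$.

\subsubsection*{Boundary operator}
For $x\in\Crit^a_k$ and $y\in\Crit^a_{k-1}$ let $m_{xy}$ be the set of
trajectories from $x$ to $y$ modulo time shift. Let $u\in m_{xy}$ and let
$\gamma$ be a point on $u$ from which on $u$ stays in $W^s_\loc(y)$. By (F4)
the natural map
\begin{equation}\label{eq:normal}
  T_\gamma W^u(x)/\R\,\p_su\longrightarrow
  T_\gamma\Lambda M/T_\gamma W^s_\loc(y)
\end{equation}
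is an isomorphism. Orient its domain so that $\p_su$, followed by a positive
basis, represents $\langle x\rangle$. This orients the normal space of
$W^s_\loc(y)$ at $\gamma$. Continuing along $u$ to $y$, where the normal space
is $E_y$, we obtain an orientation $u_*\langle x\rangle$ of $E_y$. By
continuity it does not depend on $\gamma$. The {\bf Morse boundary operator}
is
\[
  \p^M\langle x\rangle
  =\sum_{y\in\Crit^a_{k-1}}\ \sum_{u\in m_{xy}}u_*\langle x\rangle .
\]
Finiteness of the sum and the identity $\p^M\p^M=0$ both come out of the proof
of Theorem~\ref{thm:B}. The homology of this complex is denoted by
$\HM^a_*(\Lambda M,\Ss_\Vv)$.

\subsubsection*{Morse homology}
A function $\Ss_V$ that is only Morse has to be perturbed. We write
$\Ss_{V+v}=\Ss_V-v$.
\begin{itemize}
\item[\bf(F5)] {\bf Regular perturbations} \cite[Thm.~8 and \S5.2]{W13b}.
Let $\Ss_V$ be Morse and let $a$ be a regular value, at distance $d$ from the
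set of critical values. There is a set $\Oo^a_{reg}$ of perturbations $v$ with
the following properties. Each $v$ vanishes near the critical points of
$\Ss_V$ and satisfies $\sup|v|<d/2$. The critical points of $\Ss_{V+v}$ in
$\{\Ss_{V+v}\le a\}$ are those of $\Ss_V$ in $\{\Ss_V\le a\}$, and $\Ss_{V+v}$
is Morse--Smale below level $a$. For regular values $a\le b$ the set
$\Oo^a_{reg}\cap\Oo^b_{reg}$ is nonempty.
\end{itemize}
Following~\cite{W}, put
$\HM^a_*(\Lambda M,\Ss_V)=\HM^a_*(\Lambda M,\Ss_{V+v})$ with
$v\in\Oo^a_{reg}$. The groups for different $v$ are identified by the
isomorphisms of Theorem~\ref{thm:A}. For $a<b$ and
$v\in\Oo^a_{reg}\cap\Oo^b_{reg}$ the inclusion of chain complexes induces a map
$\HM^a_*\to\HM^b_*$. The direct limit of these maps is $\HM^\infty_*$, and
$\Lambda^\infty M=\Lambda M$.

\begin{theoremABC}[Weber {\cite[Thm.~A]{W}}]\label{thm:A}
Let $\Ss_V$ be a Morse function and let $a$ be a regular value or $\infty$.
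For every commutative ring $R$, in particular for every principal ideal
domain, there is a natural isomorphism
\[
  \HM^a_*(\Lambda M,\Ss_V;R)\cong\Ho_*(\{\Ss_V\le a\};R).
\]
It is a direct sum of isomorphisms indexed by the components of $\Lambda M$,
and it intertwines the maps induced on both sides by raising the level from
$a$ to $b>a$.
\end{theoremABC}

\subsection{The Morse filtration}

Let again $\Ss=\Ss_\Vv$ be Morse--Smale below the regular level $a$. Every
trajectory in $\Lambda^aM$ converges to a critical point
(Lemma~\ref{le:compact}). Hence the invariant sets
\[
  U_k=U^a_k=\bigcup_{x\in\Crit^a,\ \ind x\le k}W^s(x)
\]
form a finite filtration
$\emptyset=U_{-1}\subset U_0\subset\dots\subset U_m=\Lambda^aM$.
Let $x\in\Crit^a_k$ and let $D\subset W^u(x)$ be a compact $C^1$ ball of
dimension $k$ with $x$ in its interior. By~(\ref{eq:drop}) the set
$D\setminus\{x\}$ lies in $U_{k-1}$. So $D$, oriented by $\langle x\rangle$,
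defines a class $[D]\in\Ho_k(U_k,U_{k-1})$.

\begin{theoremABC}[Morse filtration]\label{thm:B}\mbox{}
\begin{enumerate}
\item[a)] The group $\Ho_j(U_k,U_{k-1})$ vanishes for $j\ne k$. The class $[D]$
depends only on $\langle x\rangle$, and
\[
  \Theta_k:\CM^a_k\to\Ho_k(U_k,U_{k-1}),\qquad\langle x\rangle\mapsto[D],
\]
is an isomorphism.
\item[b)] The connecting homomorphism $\p$ of the triple
$(U_k,U_{k-1},U_{k-2})$ satisfies $\p\circ\Theta_k=\Theta_{k-1}\circ\p^M$.
\end{enumerate}
\end{theoremABC}

\subsection{Tubes about stable manifolds}

The dynamical input for Theorem~\ref{thm:B} is the following description of
the filtration near a critical point. Only the core $P_x$ of the tube $N_x$ is
required to be invariant.

\begin{theoremABC}[Tubes]\label{thm:C}
Every $U_k$ is open in $\Lambda^aM$. Each $x\in\Crit^a_k$ has arbitrarily small
open neighborhoods $N_x\subset U_{k-1}\cup W^s(x)$ that carry a $C^1$
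submersion $p_x:N_x\to E_x$ with these properties.
\begin{enumerate}
\item[a)] The set $P_x=p_x^{-1}(0)$ equals $N_x\cap W^s(x)$. It is an invariant
open subset of $W^s_\loc(x)$, and $dp_x(x)$ is the identity on $E_x$.
\item[b)] The map $p_x$ induces an isomorphism
$\Ho_*(N_x,N_x\setminus P_x)\cong\Ho_*(E_x,E_x\setminus0)$.
\end{enumerate}
\end{theoremABC}

\subsection{Past and future}

Theorem~\ref{thm:A} was announced in~\cite[Thm.~A.7]{SW}. The complex was
constructed in~\cite{W13b} and the theorem was proved in~\cite{W}; see also the
survey~\cite{W14b}. We know of no other proof. Reading the Morse complex as the
cellular complex of a filtration is the method of Milnor~\cite{Milnor}.
Abbondandolo and Majer~\cite{AM} carried it over to flows on Banach manifolds,
using forward images of small neighborhoods of the critical points. For the
heat flow such images need not be open. Weber's remedy was to use pre-images,
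and we keep this idea. His sets $F_k$ are built from Conley pairs $(N,L)$ by
taking pre-images under finite time maps. To compute $\Ho_*(N,L)$ he foliates
$N$ by means of the backward $\lambda$-lemma~\cite{W14a} and constructs a leaf
preserving retraction; he mentions Rybakowski's theory~\cite{Ryb} as a possible
alternative for this step. A forward $\lambda$-lemma then identifies the
boundary operator.

The saving in the present proof comes from letting the time go to infinity: one
has $U_k=\bigcup_T\varphi_T^{-1}F_k$, see Remark~\ref{rem:same}. The exit set
$L$ is thereby replaced by the whole complement of the stable manifold, and
the pair $(N_x,N_x\setminus P_x)$ is a product in a single chart. The
projection $p_x$ of that chart also computes the boundary operator.

The individual devices are old. The partition by the flow goes back to
Thom~\cite{Thom}, and the filtration dual to ours, by unstable manifolds, to
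Smale~\cite{Smale}; see~\cite{BL} for a recent account. Filtering by open
unions of stable strata and computing the steps by the Thom isomorphism is the
method of Atiyah and Bott~\cite{AB} and Kirwan~\cite{Kirwan}. The proof of
Lemma~\ref{le:key} is the usual broken trajectory argument, in a form close to
the Butler--McGehee lemma~\cite{FW}. The lemma itself is a relative
of~\cite[Lemma~2.5]{AM} and~\cite[Lemma~3.1]{W}. What we add is that these
devices suffice for the whole theorem, with no backward flow outside the
unstable manifolds and no manifold structure on the global sets $W^s(x)$.

We do not recover the invariant foliations of~\cite{W}, which contain finer
information. On the other hand, the proof of Theorem~\ref{thm:B} sees the heat
equation only through (F1)--(F4) and the compactness in
Lemma~\ref{le:compact}. It is therefore available for other parabolic gradient
flows with these properties.

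\section{Stable manifolds and tubes}

Throughout this section $\Ss$ is Morse--Smale below the regular level $a$ and
$X=\Lambda^aM$. Embed $M$ isometrically in a Euclidean space and give $X$ the
$W^{1,2}$ distance.

\subsubsection*{Outline}
The time-one map is compact, so bounded pieces of trajectories have limits.
Combined with~(\ref{eq:drop}) this controls the closure of each $W^s(y)$ and
shows that $x$ is a stable rest point within $W^s(x)$. The first fact makes the
filtration open and the second provides the tubes.

\subsection{Compactness}

The first lemma is standard. Its proof uses only (F1) and nondegeneracy of the
critical points in $X$.

\begin{lemma}\label{le:compact}
The closure $K$ of $\varphi_1X$ is compact. Every trajectory $[0,\infty)\to X$
converges to a critical point as $s\to\infty$, and every trajectory
$(-\infty,0]\to X$ does so as $s\to-\infty$.
\end{lemma}

\begin{proof}
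Let $\gamma\in X$. Since $-C\le\Ss\le a$ on $X$, identity~(\ref{eq:energy})
gives a time $s\in(0,1)$ at which $\beta=\varphi_s\gamma$ satisfies
$\|\grad\Ss(\beta)\|_2^2\le a+C$. Thus $\|\nabla_t\dot\beta\|_2$ and
$\|\dot\beta\|_2$ are bounded independently of $\gamma$, and so is
$\|\dot\beta\|_\infty\le\|\dot\beta\|_2+\|\nabla_t\dot\beta\|_2$. Hence $\beta$
lies in a fixed bounded subset of $W^{2,2}$, and therefore in a fixed compact
set $K_0\subset\Lambda M$. So $\varphi_1X$ is contained in the compact set
$\varphi([0,1]\times K_0)$.

The critical points in $X$ are isolated and form a closed subset of $K$, so
there are finitely many. The end of a trajectory of either kind lies in $K$.
Its set of accumulation points is therefore nonempty, connected, and invariant,
and $\Ss$ is constant on it by monotonicity. By~(\ref{eq:energy}) this set
consists of critical points. Hence it is a single point.
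\end{proof}

\subsection{Closures of stable manifolds}

The closure $\overline{W^s(y)}$ is closed and invariant. So with each point it
contains the limit of the trajectory through that point.

\begin{lemma}\label{le:key}
Let $x,y\in\Crit^a$ with $\ind x\le\ind y$. If a sequence
$\gamma_\nu\in W^s(y)$ converges to $x$, then
\[
  \sup_{s\ge0}\dist(\varphi_s\gamma_\nu,x)\to0 .
\]
In particular, $x=y$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, because the supremum is at least
$\dist(y,x)$. We prove the first by induction on $\ind x$. Suppose that it
fails. After passing to a subsequence, there is a closed ball $B$ about $x$, of
radius $r>0$ and containing no other critical point, such that each trajectory
$\varphi_s\gamma_\nu$ starts in $B$ and reaches distance $r$ from $x$. Let
$s_\nu$ be the first time at which it does. Since $\varphi$ is continuous and
fixes $x$, we have $s_\nu\to\infty$.

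For each integer $j\ge0$ the points $\varphi_{s_\nu-j}\gamma_\nu$ eventually
lie in $K$. Along a diagonal subsequence they converge to points $z_j$, and
$\varphi_1z_{j+1}=z_j$. The segments $\varphi_{[0,1]}z_{j+1}$ lie in $B$ and fit
together to a trajectory $(-\infty,0]\to B$ that ends at $z_0$. By
Lemma~\ref{le:compact} it tends to $x$ as $s\to-\infty$. As $\dist(z_0,x)=r$,
we conclude that
\[
  z_0\in\bigl(W^u(x)\setminus\{x\}\bigr)\cap\overline{W^s(y)} .
\]
The critical point $x'=\lim_{s\to\infty}\varphi_sz_0$ then lies in
$\overline{W^s(y)}$, and $\ind x'<\ind x\le\ind y$ by~(\ref{eq:drop}). This is
impossible if $\ind x=0$. Otherwise the induction hypothesis gives $x'=y$,
which contradicts $\ind x'<\ind y$.
\end{proof}

\begin{corollary}\label{cor:key}
Let $k\in\Z$ and $x\in\Crit^a$.
\begin{enumerate}
\item[a)] The set $U_k$ is open in $X$, and so is $U_{k-1}\cup W^s(x)$ if
$\ind x=k$.
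\item[b)] The sets $W^s(x)$ and $W^s_\loc(x)$ coincide near $x$.
\item[c)] Setting $\varphi_\infty=x$ extends the semi-flow to a continuous map
$[0,\infty]\times W^s(x)\to W^s(x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
a) If $W^s(z)$ meets $\overline{W^s(y)}$, then $z\in\overline{W^s(y)}$. So
$z=y$ or $\ind z>\ind y$ by Lemma~\ref{le:key}. The complement of either set
in~a) is a finite union of sets $W^s(y)$, and together with $W^s(y)$ it contains
all $W^s(z)$ of larger index. Hence it is closed.

b), c) Lemma~\ref{le:key} with $y=x$ says that each neighborhood $B$ of $x$
admits an open neighborhood $B'$ of $x$ such that trajectories starting in
$B'\cap W^s(x)$ stay in $B$. Taking $B=\Uu$ in (F3) gives~b). Given
$\gamma\in W^s(x)$, pick $T$ with $\varphi_T\gamma\in B'$. Then
$\varphi_T\gamma'\in B'$ for all $\gamma'\in W^s(x)$ near $\gamma$, so
$\varphi_{[T,\infty]}\gamma'\subset B$. This is continuity at
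$(\infty,\gamma)$.
\end{proof}

\subsection{Construction of the tubes}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Openness of $U_k$ is Corollary~\ref{cor:key}~a). Let
$(\xi_-,\xi_+)\in E_x\oplus E_x^+$ be exponential coordinates at $x$ and put
\[
  p=\xi_--G(\xi_+),\qquad q=\xi_+ .
\]
Then $(p,q)$ is a $C^1$ chart. It maps an arbitrarily small open neighborhood
$B$ of $x$ onto a product $B^-\times B^+$ of open balls about the origins. Since
$\Ss(x)<a$, parts a) and b) of Corollary~\ref{cor:key} allow us to assume that
\[
  B\subset U_{k-1}\cup W^s(x),\qquad
  B\cap W^s(x)=B\cap W^s_\loc(x)=p^{-1}(0).
\]
Define
\[
  P_x=\{\gamma\in W^s(x)\mid\varphi_{[0,\infty]}\gamma\subset B\}.
\]
This set is invariant and contains $x$. By Corollary~\ref{cor:key}~c) and
compactness of $[0,\infty]$ it is open in $W^s(x)$. By the same corollary
$\varphi$ contracts it to $x$. So $Q=q(P_x)$ is an open contractible subset of
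$B^+$. Put $N_x=q^{-1}(Q)\subset B$ and $p_x=p|_{N_x}$. Then a) holds, and the
chart is a homeomorphism
\[
  (N_x,N_x\setminus P_x)\cong(B^-,B^-\setminus0)\times Q
\]
under which $p_x$ becomes the projection to the first factor. This proves~b).
\end{proof}

\section{Morse filtration and natural isomorphism}

We keep the assumptions of the previous section until Theorem~\ref{thm:MS} is
proved.

\subsection{Relative homology of the filtration}

The first lemma holds for every continuous semi-flow.

\begin{lemma}[Absorption]\label{le:absorb}
Let $A\subset Y$ be invariant sets such that every trajectory in $Y$ meets the
interior of $A$ relative to $Y$. Then each compact subset of $Y$ is mapped into
$A$ by $\varphi_T$ for all large $T$, and $\Ho_*(Y,A)=0$.
\end{lemma}

\begin{proof}
Each point of $Y$ has a neighborhood in $Y$ that is mapped into $A$ at some
time, hence at all later times. This gives the first assertion. The map
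$\varphi_T:(Y,A)\to(Y,A)$ is homotopic to the identity as a map of pairs, and
for large $T$ it takes any given singular chain into $A$. This gives the second.
\end{proof}

Fix pairwise disjoint tubes $N_x$, $x\in\Crit^a$, as in Theorem~\ref{thm:C}.
For $x\in\Crit^a_k$ we have $N_x\cap U_{k-1}=N_x\setminus P_x$. Consequently
\[
  Y_k:=U_{k-1}\cup\bigcup_{x\in\Crit^a_k}N_x
  =U_{k-1}\cup\bigcup_{x\in\Crit^a_k}P_x .
\]
The first description shows that $Y_k$ is open and the second that it is
invariant. It contains all critical points in $U_k$, so every trajectory in
$U_k$ enters $Y_k$. We obtain isomorphisms
\begin{equation}\label{eq:I}
\begin{split}
  \Ho_*(U_k,U_{k-1})
  &\cong\Ho_*(Y_k,U_{k-1})\\
  &\cong\bigoplus_{x\in\Crit^a_k}\Ho_*(N_x,N_x\setminus P_x)
   \cong\bigoplus_{x\in\Crit^a_k}\Ho_*(E_x,E_x\setminus0).
\end{split}
\end{equation}
The first holds because $\Ho_*(U_k,Y_k)=0$ by Lemma~\ref{le:absorb}. The second
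is excision for the two open sets $U_{k-1}$ and $\bigcup_xN_x$. Both are induced
by inclusions. The third is induced by the maps $p_x$. In view of~(\ref{eq:CM}),
the composition in degree $k$ is an isomorphism
\[
  I_k:\Ho_k(U_k,U_{k-1})\to\CM^a_k .
\]
It counts intersections with the stable manifolds.

\begin{lemma}[Intersection formula]\label{le:degree}
Let $\Sigma\subset Y_k$ be a compact oriented $k$-dimensional $C^1$ submanifold
of $\Lambda M$ whose boundary, possibly empty, lies in $U_{k-1}$. Suppose that
$\Sigma$ is transverse to $P_x$ for every $x\in\Crit^a_k$. Then each set
$\Sigma\cap P_x$ is finite and
\[
  I_k[\Sigma]=\sum_{x\in\Crit^a_k}\ \sum_{\gamma\in\Sigma\cap P_x}o_\gamma ,
\]
where $o_\gamma$ is the orientation of $E_x$ induced by the isomorphism
$dp_x(\gamma):T_\gamma\Sigma\to E_x$.
\end{lemma}

\begin{proof}
The set $Z=\Sigma\setminus U_{k-1}=\bigcup_x(\Sigma\cap P_x)$ is compact because
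$U_{k-1}$ is open, and discrete by transversality. So it is finite. The
inclusion $(\Sigma,\p\Sigma)\to(Y_k,U_{k-1})$ factors through
$(\Sigma,\Sigma\setminus Z)$. There the fundamental class is the sum of the
classes of small oriented balls in $\Sigma$ about the points of $Z$. The ball
about $\gamma\in P_x$ lies in $N_x$, and $p_x$ maps it diffeomorphically onto a
neighborhood of $0\in E_x$. So its class is sent to $o_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}~a)]
The vanishing statement follows from~(\ref{eq:I}). A ball $D\subset W^u(x)$ as
in the theorem lies in $U_{k-1}$, except for the point $x\in P_x$. At that point
$dp_x$ is the identity on $T_xD=E_x$. So $I_k[D]=\langle x\rangle$ by
Lemma~\ref{le:degree}. Hence $\Theta_k$ is well defined and equal to
$I_k^{-1}$.
\end{proof}

\subsection{Cellular and Morse chain complexes}

\begin{proof}[Proof of Theorem~\ref{thm:B}~b)]
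Let $x\in\Crit^a_k$ with $k\ge1$; for $k=0$ both sides vanish. The restriction
of $\Ss$ to $W^u(x)$ has a nondegenerate maximum at $x$. The Morse lemma gives a
compact ball $D\subset W^u(x)$ about $x$ such that $\Ss$ is constant on $\p D$
and larger inside. A nonconstant trajectory in $W^u(x)$ begins inside $D$. It
leaves $D$, since its limit is a critical point other than $x$. As
$\frac{d}{ds}\Ss<0$ along it, it crosses $\p D$ exactly once, transversally and
outwards.

The compact set $\p D$ lies in $U_{k-1}$. By Lemma~\ref{le:absorb} there is a
time $T$ with
\[
  \Sigma:=\varphi_T(\p D)\subset Y_{k-1}.
\]
By (F2) the sphere $\Sigma$ bounds the ball $\varphi_TD\subset W^u(x)$, and it
too is crossed exactly once, transversally and outwards, by each nonconstant
trajectory in $W^u(x)$. Orient the ball by $\langle x\rangle$ and the sphere as
its boundary. Then $\Theta_k\langle x\rangle=[\varphi_TD]$ by part~a), so
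$\p\,\Theta_k\langle x\rangle=[\Sigma]$.

Let $y\in\Crit^a_{k-1}$. Since $Y_{k-1}\cap W^s(y)=P_y$, the points
$\gamma\in\Sigma\cap P_y$ correspond bijectively to the trajectories
$u\in m_{xy}$. At such a point
\[
  T_\gamma W^u(x)=\R\,\p_su\oplus T_\gamma\Sigma ,
\]
and this is an oriented sum because $\p_su$ points outwards. Thus
$T_\gamma\Sigma$ is identified with the oriented domain of the
isomorphism~(\ref{eq:normal}). In particular $\Sigma$ is transverse to $P_y$.
From $\gamma$ on, the trajectory $u$ stays in $P_y$. The map $dp_y$ trivializes
the normal bundle of $P_y$ and is the identity on $E_y$ at $y$. Therefore
$o_\gamma=u_*\langle x\rangle$. Now Lemma~\ref{le:degree} shows that $m_{xy}$ is
finite and that $I_{k-1}[\Sigma]=\p^M\langle x\rangle$. Apply
$\Theta_{k-1}=I_{k-1}^{-1}$.
\end{proof}

\subsection{The natural isomorphism on homology}

Recall the cellular homology theorem~\cite[V, Prop.~1.3]{Dold}, whose proof by
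exact sequences works for all coefficients. If
$\emptyset=U_{-1}\subset\dots\subset U_m=X$ and $\Ho_j(U_k,U_{k-1})=0$ for
$j\ne k$, then the groups $\Ho_k(U_k,U_{k-1})$ and the connecting homomorphisms
of the triples form a chain complex. Its homology is isomorphic to $\Ho_*(X)$,
naturally with respect to filtration preserving maps.

\begin{theorem}\label{thm:MS}
Let $\Ss_\Vv$ be Morse--Smale below the regular level $a$. Then $\p^M\p^M=0$,
and there is a natural isomorphism
\[
  \Psi^a:\HM^a_*(\Lambda M,\Ss_\Vv)\to\Ho_*(\{\Ss_\Vv\le a\}).
\]
It respects the components of $\Lambda M$. If $\Ss_\Vv$ is also Morse--Smale
below the regular level $b>a$, then $\Psi^a$ and $\Psi^b$ intertwine the maps
induced by inclusion.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:B} the map $\Theta$ identifies the Morse complex with the
cellular complex of $(U_k)$. This gives $\p^M\p^M=0$ and defines $\Psi^a$.
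Neither the filtration nor $\Theta$ depends on any choice. The components of
$\Lambda M$ are open and invariant, so both split accordingly. Finally,
$U^a_k\subset U^b_k$, and the same ball $D$ represents
$\Theta_k\langle x\rangle$ at both levels. So the last assertion is naturality
of cellular homology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $a$ be a regular value and $v\in\Oo^a_{reg}$. Put $f=\Ss_V$, $g=\Ss_{V+v}$,
and $\delta=\sup|v|$. It remains to compare the sublevel sets of $f$ and $g$.
This is done in~\cite[Prop.~8]{W13b}; here is a direct argument. Consider the
inclusions
\[
  \{g\le a-2\delta\}\subset\{f\le a-\delta\}\subset\{g\le a\}
  \subset\{f\le a+\delta\}.
\]
By (F5) the function $g$ has no critical value in $[a-2\delta,a]$ and $f$ has
none in $[a-\delta,a+\delta]$. By Lemmas~\ref{le:compact} and~\ref{le:absorb},
applied to the heat flows of $g$ and of $f$, the composition of any two
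consecutive inclusions is an isomorphism on homology. So the middle inclusion
is both surjective and injective on homology, and hence all three are
isomorphisms. The two lemmas also apply to $\{f\le a\}\subset\{f\le a+\delta\}$.
The required isomorphism is
\[
  \HM^a_*(\Lambda M,g)\xrightarrow{\ \Psi^a\ }\Ho_*(\{g\le a\})
  \xrightarrow{\ \cong\ }\Ho_*(\{f\le a+\delta\})
  \xleftarrow{\ \cong\ }\Ho_*(\{f\le a\}).
\]
The last two maps are induced by inclusions. They therefore respect components,
and for $a<b$ and $v\in\Oo^a_{reg}\cap\Oo^b_{reg}$ they commute with raising the
level. Together with Theorem~\ref{thm:MS} this proves the theorem for finite
levels.

There are arbitrarily large regular values, and every compact subset of
$\Lambda M$ lies in a sublevel set. So $\Ho_*(\Lambda M)$ is the direct limit of
the groups $\Ho_*(\{f\le a\})$ over regular values $a$. Passing to the limit
gives the case of infinite level, together with its compatibility with
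components and with finite levels.
\end{proof}

\begin{remark}\label{rem:same}
The map $\Psi^a$ is the isomorphism of~\cite{W}. Indeed, Weber's sets $F_k$ are
open and contain the critical points of index at most $k$, and they lie in $U_k$
by~\cite[Lemma~3.1]{W}. Hence $U_k=\bigcup_T\varphi_T^{-1}F_k$. The identity map
of $\Lambda^aM$ takes his filtration into ours and his generators, which are
balls in the unstable manifolds, to ours. This comparison is not used in any
proof above.
\end{remark}

\end{document}
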